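\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Approximate Polynomials in High Dimension:\\ Three Conjectures of Brudnyi and Kalton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the $m$th differences of a continuous function on a convex body in $\R^n$ are bounded by~1, then the function is uniformly close to a polynomial of degree less than $m$. The worst possible distance is the Whitney constant of the body. Brudnyi and Kalton [2000] made three conjectures on how this constant depends on $n$. We settle all three.

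The first conjecture is that the largest Whitney constant in dimension $n$ has order $n^{m/2-1}\log n$. We prove it for every $m\ge2$. For $m\ge 3$ the previous lower bound had order $\sqrt n$, and the upper bound was known only for centrally symmetric bodies. Our extremal bodies are built from bipartite graphs in which small sets expand.

The other two conjectures concern particular bodies. We prove that for $m=2$ the constant of the cube is at most~2, as conjectured, and that 2 cannot be lowered. The proof is a version of the split-and-recombine argument for approximately modular set functions. Finally, we refute the conjectured logarithmic growth for $\ell_p$ balls in every case that was left open. For $2\le p\le\infty$ and $m\ge4$ the true order is $n^{(m-3)/2}$, up to logarithmic factors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A continuous real function $f$ on a convex body $K\subset\R^n$ is a polynomial of degree less than $m$ if and only if all of its differences
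$$
\Delta_h^m f(x)=\sum_{j=0}^m(-1)^{m-j}\binom mj f(x+jh), \qquad x,\ x+mh\in K,
$$
vanish. Each of these conditions involves only $m+1$ points on a line, yet together they give $f$ a global description by $O(n^{m-1})$ coefficients. When the values of $f$ are noisy, the local conditions hold only approximately, and one would like to know how much of the global description survives.

There are thus two ways to measure how far $f$ is from being a polynomial:
$$
\omega_m(f)=\max_{x,\,x+mh\in K}|\Delta_h^mf(x)|
\qquad\text{and}\qquad
E_m(f)=\min_{\deg P<m}\ \max_{x\in K}|f(x)-P(x)|.
$$
Clearly $\omega_m(f)\le 2^mE_m(f)$. The \emph{Whitney constant} $w_m(K)$ is the least number such that $E_m(f)\le w_m(K)\,\omega_m(f)$ for all continuous $f$ on $K$. It is finite, as shown by \citet{Whi57} for $n=1$ and by \citet{Bru70} in general. Let $w_m(n)$ be the supremum of $w_m(K)$ over all convex bodies in $\R^n$, and let $w^{s}_m(n)$ be the supremum over the centrally symmetric ones.

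The dependence of these constants on the dimension was studied by \citet{BK}. They proved that $w_2(n)=\Theta(\log n)$, and made the following conjectures, in which $m$ and $p$ are fixed and $B_p^n$ is the unit ball of $\ell_p^n$. (A fourth conjecture of theirs is about infinite-dimensional spaces, and is not treated here.)
\begin{enumerate}
\item For $m\ge2$, both $w_m(n)$ and $w_m^s(n)$ are $\Theta(n^{m/2-1}\log n)$.
\item For $m\ge 3$ and $1\le p<\infty$, $w_m(B_p^n)=\Theta(\log n)$.
\item For every $n$, $w_2([-1,1]^n)\le2$.
\end{enumerate}

Our starting point is a discrete relative of the case $m=2$: a set function that is approximately modular is close to a linear function, with a constant that is independent of the number of items \citep{KR}. We follow the treatment of this theorem by \citet{FFT}. They obtain from duality a collection of sets of nearly extreme value in which all items are equally frequent. They then split these sets and recombine the pieces along a bipartite graph, and they show that it suffices for small sets of vertices to expand. They also show how to recover a linear function from noisy values on a Hadamard basis, losing a factor of $\sqrt n$. We adapt these ideas to convex bodies and to higher degrees.

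\subsection{Our results and techniques}

\paragraph{General convex bodies}
For $m\ge3$, \citet{BK} proved that $w_m^s(n)$ is $\Omega(\sqrt n)$ and $O(n^{m/2-1}\log n)$. They left open whether $w_m(n)=O(w_m^s(n))$. We know of no later improvement. Our main result confirms their first conjecture.

\begin{theorem}[Upper and lower bounds, general bodies]
\label{thm:general}
For every $m\ge2$ there are constants $c_m,C_m>0$ such that for every $n\ge1$,
$$
c_m\,n^{m/2-1}\log(n+1)\le w_m^s(n)\le w_m(n)\le C_m\,n^{m/2-1}\log(n+1).
$$
\end{theorem}

For the lower bound we map an $\ell_1$ ball of much larger dimension linearly into $\R^n$. The ball has so many vertices that some assignment of signs to their images cannot be matched by a polynomial. We extend this assignment to a function that is close to a polynomial on every segment. One part of the linear map is given by nearly orthogonal vectors, and is responsible for the power of $n$. The other part splits the coordinates along the edges of an expander and recombines them on the other side. It retains information on coordinates that are too small for the first part to detect. This leaves $\Theta(\log n)$ scales over which a coordinate can be switched off gradually, and is responsible for the logarithm.

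\paragraph{The cube}
Using the theorem of Kalton and Roberts, \citet{BK} showed that $w_2([-1,1]^n)\le802$. This was reduced to 73 by \citet{BPR}, again by way of set functions. The constants for set functions have since been lowered \citep{FFT,HK}, but those bounds are still larger than~12. We confirm the third conjecture and show that it is tight.

\begin{theorem}[Upper and lower bounds, the cube]
\label{thm:cube}
For every $n$, $w_2([-1,1]^n)\le 2$. Moreover, $\lim_{n\to\infty}w_2([-1,1]^n)=2$.
\end{theorem}

The saving comes from splitting every source into just three pieces, which may carry negative signs and which recombine by cancelling in pairs. The pattern of cancellations is not fixed in advance. It is fitted to the given collection by a fixed point argument.

\paragraph{The $\ell_p$ balls}
\citet{BK} proved their second conjecture for $p=1$, and for $m=3$ with $2\le p<\infty$. They cautioned that it might fail for $m\ge4$. We show that it holds only in the cases that they proved.

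\begin{theorem}[Lower bounds, $\ell_p$ balls]
\label{thm:lp}
Fix $m$ and $p$.
\begin{enumerate}
\item If $m\ge4$ and $2\le p\le\infty$, then $w_m(B_p^n)=\Omega\big((n/\log n)^{(m-3)/2}\big)$.
\item If $m\ge3$ and $1<p<2$, then $w_m(B_p^n)=\Omega\big(n^{(p-1)(m-1-p)/(2p)}\big)$.
\end{enumerate}
\end{theorem}

The first bound is tight up to a power of $\log n$, by Theorem~\ref{thm:BK} below. We do not determine this power, nor the correct exponent of $n$ for $1<p<2$.

\subsection{Additional Related Work}

Whitney inequalities for integral norms on convex domains were proved by \citet{DL}, and versions that use differences only in prescribed directions were studied by \citet{DP}. Lower bounds on the constants for set functions appear in \citet{Paw}, \citet{FFT} and \citet{GGK}.

Several of our tools come from sparse recovery. Nearly orthogonal vectors are built from graphs of polynomials as in \citet{DeV}. The property of expanders in Lemma~\ref{lem:kernel} is due to \citet{BGIKS}. The estimate for random sign vectors in Section~\ref{sec:lp} is a weak form of the restricted isometry property \citep{CT}. The source of the logarithm, namely the approximate additivity of $u\log|u|$, is familiar from the example of \citet{Rib}. Our recombination lemma compares two stationary random messages on each edge, a device that \citet{Ald} used for the random assignment problem.

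\paragraph{Organization}
Section~\ref{sec:prelim} collects basic facts and the published results that we use. Section~\ref{sec:upper} proves the upper bounds in Theorems~\ref{thm:general} and~\ref{thm:cube}, and Section~\ref{sec:lower} proves the matching lower bounds. Section~\ref{sec:lp} treats the $\ell_p$ balls. The proofs concerning expanders are in Appendix~\ref{appx:expanders}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Whitney Constants and Certificates}

Throughout, $d=m-1\ge1$ is the degree of the approximating polynomials. Constants hidden in asymptotic notation may depend on $m$ and $p$, but not on $n$ or on the body. A compact convex set with empty interior is regarded as a body in its affine hull.

\begin{observation}
\label{obs:basic}
The constant $w_m(K)$ is invariant under affine bijections and is at least $2^{-m}$. Moreover, $w_m(K\times[-1,1])\ge w_m(K)$.
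\end{observation}

For the last statement, consider functions that ignore the additional coordinate. By Observation~\ref{obs:basic}, it suffices to prove asymptotic lower bounds for large $n$. Also, a lower bound on $w_m^s(n)$ may be witnessed by a symmetric body of dimension less than $n$.

\begin{definition}[Certificate]
A \emph{certificate of degree $d$} is a finite list of points $x_a\in K$ with real weights $c_a$, such that $\sum_a|c_a|=1$ and $\sum_ac_aP(x_a)=0$ for every polynomial $P$ of degree at most $d$. Its \emph{value} under $f$ is $\sum_ac_af(x_a)$.
\end{definition}

For $d=1$, the positive and the negative weights define two distributions with the same mean. These are the positive and negative supports of \citet{FFT}, which go back to \citet{CDDK}.

\begin{lemma}[Certificates]
\label{lem:cert}
Let $f$ be continuous on a convex body $K\subset\R^n$.
\begin{enumerate}
\item The value of every certificate of degree $d$ is at most $E_m(f)$.
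\item Every list of more than $\binom{n+d}{d}$ points of $K$ has weights that make it a certificate of degree $d$.
\item If the restriction of $f$ to a finite set $\Gamma\subset K$ has uniform distance $M>0$ from the polynomials of degree at most $d$, then some certificate of degree $d$ with points in $\Gamma$ has value $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~1, the value equals $\sum_ac_a(f-P)(x_a)$ for every $P$ of degree at most $d$. For item~2, these polynomials form a space of dimension $\binom{n+d}{d}$, so the point evaluations are linearly dependent. Item~3 is linear programming duality.
\end{proof}

\subsection{Results from the Literature}

\begin{theorem}[\citet{Bru70}]
\label{thm:finite}
For every $m$ and every convex body $K$, the constant $w_m(K)$ is finite.
\end{theorem}

\begin{theorem}[\citet{BK}]
\label{thm:BK}
For every $n$, $w_2(n)\le\frac12\log_2n+\frac54$. For $m\ge3$ and $2\le p\le\infty$, $w_m(B_p^n)=O(n^{(m-3)/2}\log^2(n+1))$.
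\end{theorem}

The second statement serves only for comparison with Theorem~\ref{thm:lp}.

\begin{theorem}[\citet{John}]
\label{thm:john}
Let $B=-B$ be a convex body in $\R^k$. There are an inner product whose unit ball contains $B$, finitely many unit vectors $v_j\in B$, and weights $\lambda_j>0$, such that $\sum_j\lambda_j=k$ and $v=\sum_j\lambda_j\langle v,v_j\rangle v_j$ for every $v\in\R^k$.
\end{theorem}

\section{Upper Bounds}
\label{sec:upper}

\subsection{Our Approach}

In the recombination argument of \citet{KR} and \citet{FFT}, source sets are split into intermediate pieces, and the pieces are merged into fewer target sets. The resulting constant pays for the splitting, for the merging, and for the values of the targets. For the cube we eliminate the last two costs. Every source will be a sum of three sign vectors, and every sign vector will occur as a piece exactly as often as its negative. One may picture a graph of degree~3 on the sources, in which each edge joins two opposite pieces. Splitting a source into three pieces takes two second differences, which gives the constant~2.

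For general $m$ we pass from $f$ to a function of $d$ variables that is approximately affine in each of them. One variable is corrected using Theorem~\ref{thm:BK}. The other $d-1$ variables are corrected by a \emph{linear} operator, so that one correction does not undo another. Each of them costs a factor of $\sqrt{n+1}$. For symmetric bodies the resulting bound is that of \citet{BK}; the point here is that symmetry is not needed.

\subsection{Main Lemmas}

\begin{lemma}[Recombination with three pieces]
\label{lem:three}
Let $R$ be a random vector in $\{\pm1\}^N$ with $\Ex R=0$. On a larger probability space there are random vectors $Z_1,Z_2,Z_3\in\{\pm1\}^N$ such that $R=Z_1+Z_2+Z_3$ almost surely, and each $Z_j$ has the same distribution as $-Z_j$.
\end{lemma}

\begin{proof}
For $r\in\{\pm1\}^N$ and $a,b\in[0,1]^N$, let $M_r(a,b)$ be the vector whose $i$th coordinate is $\max(a_i,b_i)$ if $r_i=1$, and $\min(a_i,b_i)$ if $r_i=-1$. Let $\mathcal C$ be the set of Borel probability measures on $[0,1]^N$ under which every coordinate is uniform. This set is nonempty, convex and weakly compact.

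For $\nu\in\mathcal C$ let $T\nu$ be the distribution of $M_R(A,B)$, where $R,A,B$ are independent and $A,B$ have distribution $\nu$. Every $R_i$ is a uniform sign, so for $t\in[0,1]$,
$$
\Pr[M_R(A,B)_i\le t]=\tfrac12t^2+\tfrac12(2t-t^2)=t .
$$
Thus $T$ maps $\mathcal C$ to itself. It is weakly continuous, because every $M_r$ is continuous and so is $\nu\mapsto\nu\otimes\nu$. By the Schauder--Tychonoff theorem (a continuous self-map of a nonempty compact convex set in a locally convex space has a fixed point), $T\nu=\nu$ for some $\nu\in\mathcal C$.

Draw $A_1,A_2,A_3$ from this $\nu$, independently of each other and of $R$. Almost surely they take three distinct values in every coordinate. For $\{j,k,l\}=\{1,2,3\}$ define, coordinate by coordinate,
$$
Z_j=\sign\big(M_R(A_k,A_l)-A_j\big).
$$
The vectors $M_R(A_k,A_l)$ and $A_j$ are independent and both have distribution $\nu$. Exchanging them shows that $Z_j$ and $-Z_j$ have the same distribution.

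Fix a coordinate $i$. If $R_i=1$, then $(Z_j)_i=-1$ exactly when $(A_j)_i$ is the largest of the three values, so the three signs sum to $1$. If $R_i=-1$, then $(Z_j)_i=1$ exactly when $(A_j)_i$ is the smallest, so they sum to $-1$.
\end{proof}

The next lemma is the projection theorem of \citet{KS}, in the form that we need. Its proof is the computation behind the learning algorithm of \citet{FFT}, with John's vectors in place of the Hadamard basis.

\begin{lemma}[Linear recovery of affine functions]
\label{lem:recover}
For every convex body $K\subset\R^n$ there are finitely many points $u_j\in K$ and affine functions $\ell_j$, such that $g=\sum_jg(u_j)\ell_j$ for every affine function $g$, and $\sum_j|\ell_j(x)|\le\sqrt{n+1}$ for every $x\in K$.
\end{lemma}

\begin{proof}
Write $\tilde x=(1,x)\in\R^{n+1}$, and apply Theorem~\ref{thm:john} to the convex hull of $\{\pm\tilde x:x\in K\}$. Each $v_j$ is an extreme point of the unit ball, and hence of this hull. After changing signs, $v_j=\tilde u_j$ with $u_j\in K$. Put $\ell_j(x)=\lambda_j\langle\tilde x,\tilde u_j\rangle$. The first assertion holds because an affine function of $x$ is a linear function of $\tilde x$. By Cauchy--Schwarz,
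$$
\Big(\sum_j|\ell_j(x)|\Big)^2\le\Big(\sum_j\lambda_j\Big)\sum_j\lambda_j\langle\tilde x,\tilde u_j\rangle^2=(n+1)\langle\tilde x,\tilde x\rangle\le n+1 .
$$
This is the second assertion.
\end{proof}

To avoid symmetry we polarize using convex combinations only. For a function $f$ on $K$, define a symmetric function on $K^d$ by
$$
\hat f(x_1,\dots,x_d)=\frac1{d!}\sum_{\emptyset\ne I\subseteq[d]}(-1)^{d-|I|}\,|I|^d\,f\Big(\frac1{|I|}\sum_{i\in I}x_i\Big).
$$
The coefficients sum to~1, so $\hat f(x,\dots,x)=f(x)$. If $P$ is a polynomial of degree at most $d$, then $\hat P$ is affine in each variable. Indeed, the formula is the usual polarization of the $d$-homogeneous polynomial $(s,v)\mapsto s^dP(v/s)$, evaluated at the points $(1,x_i)$. It is known as the blossom of $P$ \citep{Ram}.

\begin{lemma}[Approximate polarization]
\label{lem:polar}
Let $f$ be continuous on $K$ with $\omega_m(f)\le1$. Then $\omega_2\big(\hat f(\cdot,x_2,\dots,x_d)\big)=O(1)$, uniformly in $x_2,\dots,x_d\in K$.
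\end{lemma}

\begin{proof}
Let $x,y\in K$. Let $\Sigma$ be a fixed $d$-dimensional simplex, and let $\pi:\Sigma\to K$ be the affine map that sends its vertices to $x,y,x_2,\dots,x_d$. Then $\omega_m(f\circ\pi)\le1$. By Theorem~\ref{thm:finite}, $f\circ\pi$ is within $w_m(\Sigma)=O(1)$ of a polynomial $P$ of degree at most $d$. Since $\pi$ preserves averages, $\hat f(\pi z_1,\dots,\pi z_d)=\hat P(z_1,\dots,z_d)+O(1)$ on $\Sigma^d$. As $\hat P$ is affine in $z_1$,
$$
\hat f(x,x_2,\dots,x_d)+\hat f(y,x_2,\dots,x_d)-2\hat f\big(\tfrac{x+y}2,x_2,\dots,x_d\big)=O(1),
$$
as required.
\end{proof}

\subsection{Upper-Bounding the Constant of the Cube}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cube}]
Let $f$ be continuous on $[-1,1]^n$ with $\omega_2(f)\le1$. Comparing both pairs with their common midpoint gives
\begin{equation}
|f(x)+f(y)-f(u)-f(v)|\le2\qquad\text{whenever }x+y=u+v.
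\label{eq:four}
\end{equation}
Let $\Gamma_k$ be the grid of points each of whose coordinates is an average of $k$ signs. Let $M$ be the distance of $f$ from the affine functions on $\Gamma_k$. We show that $M\le2$, and may assume that $M>0$.

Take the certificate from item~3 of Lemma~\ref{lem:cert}, and set $(\sigma,X)=(\sign c_a,x_a)$ with probability $|c_a|$. Then
$$
\Ex\sigma=0,\qquad \Ex[\sigma X]=0,\qquad \Ex[\sigma f(X)]=M.
$$
Given $(\sigma,X)$, let $Y$ be a uniformly random $n\times k$ sign matrix whose vector of row averages is $X$. Every entry in row $i$ has conditional mean $X_i$. Hence $R=\sigma\cdot(1,Y)\in\{\pm1\}^{1+nk}$ has mean zero.

Apply Lemma~\ref{lem:three} to $R$. Write $Z_j=\sigma_j\cdot(1,Y_j)$, and let $X_j$ be the vector of row averages of $Y_j$. Negating $Z_j$ negates $\sigma_j$ and leaves $X_j$ unchanged, so $\Ex[\sigma_jf(X_j)]=0$. Moreover,
$$
\sigma=\sigma_1+\sigma_2+\sigma_3,\qquad \sigma X=\sigma_1X_1+\sigma_2X_2+\sigma_3X_3 .
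$$
In each outcome exactly one $\sigma_j$ equals $-\sigma$. If it is $\sigma_3$, say, then $X+X_3=X_1+X_2$. So by \eqref{eq:four}, in all three cases,
$$
\sigma f(X)-\sum_{j=1}^3\sigma_jf(X_j)\le2 .
$$
Taking expectations gives $M\le2$.

We thus have affine functions $g_k$ with $|f-g_k|\le2$ on $\Gamma_k$. They are uniformly bounded, since $\Gamma_k$ contains the vertices of the cube. Along the powers of~2 the grids are nested and their union is dense. A limit of a subsequence of these $g_k$ is therefore within 2 of $f$ on the whole cube.
\end{proof}

\subsection{Upper-Bounding the Constant $w_m(n)$}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Let $f$ be continuous on $K\subset\R^n$ with $\omega_m(f)\le1$. By Lemma~\ref{lem:polar} and Theorem~\ref{thm:BK}, there is $\lambda=O(\log(n+1))$ with the following property: whenever all variables but one are fixed, $\hat f$ is within $\lambda$ of an affine function of the remaining variable.

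Let $\rho=\sqrt{n+1}$. Let $Q_i$ apply the operator $g\mapsto\sum_jg(u_j)\ell_j$ of Lemma~\ref{lem:recover} to the $i$th variable of a bounded function on $K^d$. In the supremum norm $\|Q_i\|\le\rho$, and $Q_i$ fixes functions that are affine in that variable. Hence $\|\hat f-Q_i\hat f\|\le(1+\rho)\lambda$. Let $Q=Q_1\cdots Q_{d-1}$, which is the identity if $d=1$. Telescoping gives
$$
\|\hat f-Q\hat f\|\le\sum_{i=1}^{d-1}\rho^{i-1}(1+\rho)\lambda\le2(d-1)\rho^{d-1}\lambda .
$$
Choose a function $G$ on $K^d$ that is affine in the last variable and satisfies $\|\hat f-G\|\le\lambda$. No regularity in the other variables is needed. Then
$$
QG(x_1,\dots,x_d)=\sum_{j_1,\dots,j_{d-1}}\ell_{j_1}(x_1)\cdots\ell_{j_{d-1}}(x_{d-1})\,G(u_{j_1},\dots,u_{j_{d-1}},x_d),
$$
so $P(x)=QG(x,\dots,x)$ is a polynomial of degree at most $d$. Since $\|Q\hat f-QG\|\le\rho^{d-1}\lambda$, we obtain $|f-P|\le(2d-1)\rho^{d-1}\lambda$ on $K$. Finally, $(d-1)/2=m/2-1$.
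\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We first describe the two combinatorial objects behind the extremal bodies. The construction is in Section~\ref{sub:construction}, and its analysis is in Section~\ref{sub:claims}. The cube is treated separately in Section~\ref{sub:cube-lower}.

\subsection{Designs and Expanders}
\label{sub:designs}

Let $n$ be large in terms of $m$. By Bertrand's postulate there is a prime $q$ with $2q^2\le n\le8q^2$. Let $N=q^{2d+1}$, and let $T_1,\dots,T_N\subset\mathbb F_q^2$ be the graphs of the univariate polynomials of degree at most $2d$ over $\mathbb F_q$. Then
\begin{equation}
|T_a|=q,\qquad|T_a\cap T_b|\le2d\ \text{ for }a\ne b,\qquad N>(n+1)^d\ge\binom{n+d}d .
\label{eq:design}
\end{equation}

\begin{definition}[Expander]
A bipartite multigraph with left side $[N]$ and all left degrees equal to some $D\ge1$ is an \emph{$(s,\epsilon)$-expander} if every set of $k\le2s$ left vertices has at least $(1-\epsilon)Dk$ neighbors. Its \emph{recombination map} $H$ assigns to $z\in\R^N$ the vector whose entry at a right vertex $w$ is the sum of $z_a$ over the edges $(a,w)$.
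\end{definition}

The following two lemmas are proved in Appendix~\ref{appx:expanders}.

\begin{lemma}
\label{lem:expander}
Let $L=\frac12\ln q$ and $s=\lceil2q^{3/2}\rceil$. If $q$ is large in terms of $d$, then there is an $(s,1/L)$-expander with $N$ left vertices and $q^2$ right vertices.
\end{lemma}

\begin{lemma}[\citet{BGIKS}]
\label{lem:kernel}
Let $H$ be the recombination map of an $(s,\epsilon)$-expander, where $s\le N$. If $Hz=0$ and $|S|\le s$, then $\sum_{a\in S}|z_a|\le6\epsilon\|z\|_1$.
\end{lemma}

\subsection{Lower-Bounding the Constant $w_m^s(n)$}
\label{sub:construction}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
Let $v_a=q^{-1/2}\mathbf 1_{T_a}\in\R^{q^2}$ and $\tau=2d/q$. These are unit vectors, and $|\langle v_a,v_b\rangle|\le\tau$ for $a\ne b$. Let $H$ be the recombination map of the expander from Lemma~\ref{lem:expander}. Define
$$
A\xi=\Big(\sum_a\xi_av_a,\ H\xi\Big)\in\R^{2q^2},\qquad K=A(B_1^N).
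$$
Then $K$ is a centrally symmetric polytope of dimension at most $n$. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$. By \eqref{eq:design} and Lemma~\ref{lem:cert}, the points $Ae_a$ have weights $c_a$ that form a certificate of degree $d$. Choose $\sigma_a\in\{\pm1\}$ with $\sigma_ac_a=|c_a|$.

We first define a function on $B_1^N$. For $\xi\in B_1^N$ let
$$
t_a(\xi)=\Big\langle v_a,\sum_b\xi_bv_b\Big\rangle,\qquad
P_a(\xi)=t_a(\xi)^d-\big(t_a(\xi)-\xi_a\big)^d .
$$
Thus $P_a$ is a polynomial of degree at most $d$. The number $t_a(\xi)$ depends only on $A\xi$, and it estimates $\xi_a$:
\begin{equation}
|t_a(\xi)-\xi_a|\le\tau .
\label{eq:estimate}
\end{equation}
Put $\kappa=d(2\tau)^{d-1}$. If $|\xi_a|\le1/q$ then $|t_a(\xi)|\le2\tau$, so the mean value theorem gives
\begin{equation}
|P_a(\xi)|\le\kappa|\xi_a|\qquad\text{whenever }|\xi_a|\le1/q .
\label{eq:small}
\end{equation}
Define a continuous cutoff by
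$$
\chi(u)=\begin{cases}
0&\text{if }|u|\le q^{-3/2},\\
\ln(q^{3/2}|u|)/L&\text{if }q^{-3/2}\le|u|\le q^{-1},\\
1&\text{if }|u|\ge q^{-1},
\end{cases}
$$
and let
$$
\Phi(\xi)=\sum_{a=1}^N\sigma_a\,P_a(\xi)\,\chi(\xi_a).
$$
Note that $\Phi(e_a)=\sigma_a$. The next two claims say that $\Phi$ has small differences, and that it is nearly a function of $A\xi$.

\begin{claim}
\label{cla:diff}
On $B_1^N$ we have $\omega_m(\Phi)\le2^{m+1}\kappa/L$.
\end{claim}

\begin{claim}
\label{cla:fiber}
If $\xi,\xi'\in B_1^N$ and $A\xi=A\xi'$, then $|\Phi(\xi)-\Phi(\xi')|\le24\kappa/L$.
\end{claim}

Triangulate $K$, choose a preimage in $B_1^N$ for every vertex of the triangulation, and extend affinely on each simplex. This gives a continuous map $g:K\to B_1^N$ with $Ag(x)=x$. Let $f=\Phi\circ g$.

Given an arithmetic progression $x_0,\dots,x_m$ in $K$, the points $\xi^j=(1-\frac jm)g(x_0)+\frac jmg(x_m)$ form an arithmetic progression in $B_1^N$ with $A\xi^j=x_j$. By Claim~\ref{cla:fiber}, $|f(x_j)-\Phi(\xi^j)|\le24\kappa/L$. Together with Claim~\ref{cla:diff}, this gives
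$$
\omega_m(f)\le26\cdot2^m\kappa/L .
$$
Claim~\ref{cla:fiber} also gives $|f(Ae_a)-\sigma_a|\le24\kappa/L$, which is at most $\frac12$ for large $q$. So the certificate has value at least $\frac12$ under $f$, and $E_m(f)\ge\frac12$. Therefore
$$
w_m(K)\ge\frac{L}{52\cdot2^m\kappa}=\Omega(q^{d-1}\log q)=\Omega(n^{m/2-1}\log n).
$$
Observation~\ref{obs:basic} completes the proof.
\end{proof}

\subsection{Proofs of Claims~\ref{cla:diff} and~\ref{cla:fiber}}
\label{sub:claims}

\begin{proof}[Proof of Claim~\ref{cla:diff}]
Let $\xi^0,\dots,\xi^m$ be an arithmetic progression in $B_1^N$, and let $\mu_a=\max_j|\xi^j_a|$. This maximum is attained at $j=0$ or at $j=m$, so $\sum_a\mu_a\le2$. The polynomial $\sum_a\sigma_aP_a(\xi)\chi(\mu_a)$ has degree less than $m$, so its $m$th difference vanishes. It therefore suffices to show that it is within $2\kappa/L$ of $\Phi$ at every $\xi^j$. This follows by summing over $a$ the inequality
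\begin{equation}
|P_a(\xi^j)|\cdot|\chi(\mu_a)-\chi(\xi_a^j)|\le\kappa\mu_a/L .
\label{eq:term}
\end{equation}
To prove \eqref{eq:term}, write $u=|\xi_a^j|$. If $u\ge1/q$ then both values of $\chi$ equal~1. If $u=0$ then $P_a(\xi^j)=0$. Otherwise, by \eqref{eq:small} and the definition of $\chi$, the left side is at most $\kappa u\ln(\mu_a/u)/L\le\kappa\mu_a/L$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:fiber}]
Let $S$ be the set of indices $a$ for which $|\xi_a|$ or $|\xi'_a|$ exceeds $q^{-3/2}$. Then $|S|\le2q^{3/2}\le s$, and only indices in $S$ contribute to $\Phi(\xi)$ or to $\Phi(\xi')$.

Fix $a\in S$. On the segment from $\xi$ to $\xi'$ the function $t_a$ has a constant value $t$. Hence on this segment the $a$th term of $\Phi$ equals $\sigma_a\psi(u)$, where $u$ is the $a$th coordinate and
$$
\psi(u)=\big(t^d-(t-u)^d\big)\chi(u).
$$
The function $\psi$ is continuous, and apart from finitely many points,
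$$
\psi'(u)=d(t-u)^{d-1}\chi(u)+\big(t^d-(t-u)^d\big)\chi'(u).
$$
The segment lies in $B_1^N$, so by \eqref{eq:estimate} the first summand has absolute value at most $\kappa$. The second summand vanishes unless $q^{-3/2}<|u|<1/q$. In that range $|\chi'(u)|=1/(L|u|)$, so by \eqref{eq:small} its absolute value is at most $\kappa/L\le\kappa$.

Since $H(\xi-\xi')=0$ and $\|\xi-\xi'\|_1\le2$, Lemma~\ref{lem:kernel} with $\epsilon=1/L$ gives
$$
|\Phi(\xi)-\Phi(\xi')|\le2\kappa\sum_{a\in S}|\xi_a-\xi'_a|\le24\kappa/L ,
$$
as claimed.
\end{proof}

\subsection{Lower-Bounding the Constant of the Cube}
\label{sub:cube-lower}

As in the lower bounds of \citet{FFT}, coordinates are indexed by balanced sign vectors.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cube}]
Fix $0<\gamma<1$ and a large integer $J$. Let $W$ be the set of sign vectors of length $2^{J+1}$ whose entries sum to zero. We work on the cube $[-1,1]^W$. For $i\le2^{J+1}$, let $r_i$ be its vertex given by $r_i(w)=w_i$. Then $\sum_ir_i=0$.

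For $x\in\R^W$ and $k\le2^J$ define
$$
\Lambda_k(x)=\max_{|I|\le k}\ \min\{x(w):w\in W,\ w_i=1\text{ for all }i\in I\},
\qquad
\Lambda=\frac1J\sum_{j=0}^{J-1}\Lambda_{2^j}.
$$
These functions are continuous and positively homogeneous, and their absolute values are at most $\|x\|_\infty$. Taking the union of two index sets shows that $\Lambda_k(x)+\Lambda_k(y)\le\Lambda_{2k}(x+y)$ for $2k\le2^J$. Averaging over $k=2^j$ gives
\begin{equation}
\Lambda(x)+\Lambda(y)\le\Lambda(x+y)+2\|x+y\|_\infty/J .
\label{eq:super}
\end{equation}
Also $\Lambda(r_i)=1$, by taking $I=\{i\}$. Moreover $\Lambda(-r_i)=-1$, because whenever $|I|\le2^{J-1}$ some $w\in W$ equals 1 on $I\cup\{i\}$.

On the cube put
$$
\alpha=(1-\Lambda)/2\in[0,1],\qquad G=\alpha+\alpha^\gamma,\qquad f(x)=G(-x)-G(x).
$$
Then $f(\pm r_i)=\pm2$. The points $r_i$ with equal positive weights and the points $-r_i$ with the opposite weights form a certificate of degree~1 and value~2. Hence $E_2(f)\ge2$.

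To bound $\omega_2(f)$, let $x,y$ be in the cube and let $z=(x+y)/2$. Write $a,b,c$ for the values of $\alpha$ at $x,y,z$, and $a',b',c'$ for its values at $-x,-y,-z$. Apply \eqref{eq:super} to the sums $x+y$, $2z+(-y)$ and $2z+(-x)$. With $\eta=2/J$ we obtain
\begin{equation}
\max\{1+a-b',\,1+b-a'\}-\eta\le2c\le a+b+\eta .
\label{eq:six}
\end{equation}
The same holds with the primed and unprimed letters exchanged.

Consider first any six numbers in $[0,1]$ that satisfy these inequalities with $\eta=0$, and let $\mu=\min\{a,b,a',b'\}$. By \eqref{eq:six},
$$
0\le a+b-2c\le\min\{b+b'-1,\,a+a'-1\}\le\mu .
$$
Also $\frac12\max\{a,b\}\le c\le\max\{a,b\}$, and hence
$$
\mu-1\le a^\gamma+b^\gamma-2c^\gamma\le2(1-2^{-\gamma})\le2\gamma .
$$
So $(a+b-2c)+(a^\gamma+b^\gamma-2c^\gamma)$ lies in $[\mu-1,\mu+2\gamma]$. The primed expression lies in the same interval, so the two differ by at most $1+2\gamma$.

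Their difference is a continuous function on $[0,1]^6$. By compactness, once $\eta$ is small enough in terms of $\gamma$, it has absolute value at most $1+3\gamma$ on all solutions of \eqref{eq:six} and its primed version. Up to sign, this difference is $f(x)+f(y)-2f(z)$. Thus $w_2([-1,1]^W)\ge2/(1+3\gamma)$ for large $J$. Since $\gamma$ is arbitrary and $w_2([-1,1]^n)$ is nondecreasing in $n$, the limit is~2.
\end{proof}

\section{Whitney Constants of $\ell_p$ Balls}
\label{sec:lp}

When the body is prescribed we use a simpler form of the construction of Section~\ref{sub:construction}, in which the cutoff acts on a single scale.

\subsection{A General Criterion}

\begin{lemma}[Few large coordinates]
\label{lem:few}
Let $K\subset\R^n$ be a convex body, let $N>\binom{n+d}d$, let $0<\tau\le\frac12$, and let $s$ be a positive integer. Suppose that points $x_1,\dots,x_N\in K$ and linear functionals $t_1,\dots,t_N$ satisfy:
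\begin{enumerate}
\item $t_a(x_a)=1$, and $|t_b(x_a)|\le\tau$ for $b\ne a$;
\item for every $x\in K$, fewer than $s$ of the numbers $|t_a(x)|$ exceed $\tau$.
\end{enumerate}
Then $w_m(K)=\Omega(1/(s\tau^d))$.
\end{lemma}

\begin{proof}
Take a certificate of degree $d$ on the points $x_a$, and signs with $\sigma_ac_a=|c_a|$. Let $\chi:\R\to[0,1]$ be continuous, with $\chi(u)=0$ for $|u|\le\tau$ and $\chi(u)=1$ for $|u|\ge2\tau$. Define
$$
f(x)=\sum_a\sigma_a\,t_a(x)^d\,\chi(t_a(x)).
$$
Then $f(x_a)=\sigma_a$, so $E_m(f)\ge1$.

Given any $k$ points of $K$, let $S$ be the set of indices $a$ for which $|t_a|>\tau$ at one of them. Then $|S|\le ks$. At each of these points $f$ differs from the polynomial $\sum_{a\in S}\sigma_at_a^d$ by at most $ks(2\tau)^d$. Taking $k=m+1$ gives $\omega_m(f)\le2^m(m+1)s(2\tau)^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lp}}

\begin{proof}[Proof of the first part]
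Let $K=n^{1/p}B_p^n$. As $p\ge2$, this body contains $\{\pm1\}^n$ and is contained in $\sqrt nB_2^n$. Put
$$
N=\binom{n+d}d+1,\qquad s=\lfloor n/\ln(2N)\rfloor,\qquad\tau=\sqrt{8/s}.
$$
Then $s=\Theta(n/\log n)$, and $\tau\le\frac12$ for large $n$. Let $x_1,\dots,x_N$ be independent uniform sign vectors, and let $t_a(x)=\langle x_a,x\rangle/n$.

By Hoeffding's inequality, condition~1 of Lemma~\ref{lem:few} fails with probability at most $2N^2e^{-\tau^2n/2}\le2N^2(2N)^{-4}=o(1)$.

If $Y$ is a sum of $s$ independent uniform signs and $g$ is an independent standard Gaussian, then $\Ex e^{Y^2/(4s)}=\Ex e^{gY/\sqrt{2s}}\le\Ex e^{g^2/4}=\sqrt2$. So for a fixed set $S$ of $s$ indices and fixed signs, Markov's inequality gives
$$
\Pr\Big[\Big\|\sum_{a\in S}\pm x_a\Big\|_2^2>8sn\Big]\le2^{n/2}e^{-2n}.
$$
There are at most $(2N)^s\le e^n$ choices of the set and the signs. Hence with probability $1-o(1)$ none of these events occurs. In that case $\sum_{a\in S}|t_a(x)|\le\sqrt{8s}=s\tau$ for every $x\in K$ and every $S$ of size $s$, which implies condition~2. Lemma~\ref{lem:few} gives $w_m(K)=\Omega(s^{d/2-1})$, and $d/2-1=(m-3)/2$.
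\end{proof}

\begin{proof}[Proof of the second part]
Take $q$ and the sets $T_a$ from Section~\ref{sub:designs}, and identify $\mathbb F_q^2$ with a subset of $[n]$. Let $p'=p/(p-1)>2$, and put
$$
x_a=q^{-1/p}\mathbf 1_{T_a},\qquad t_a(x)=q^{-1/p'}\langle\mathbf 1_{T_a},x\rangle,\qquad s=\lfloor q^{p-1}\rfloor,\qquad\tau=(1+4d)s^{-1/p}.
$$
Then $x_a\in B_p^n$, and $\tau\le\frac12$ for large $n$. Condition~1 holds by \eqref{eq:design}, since $2d/q\le\tau$.

Let $S$ be a set of $s$ indices, and let $\mu=\sum_{a\in S}\mathbf 1_{T_a}$. By \eqref{eq:design}, $\sum_i\mu_i=sq$ and $\sum_i\mu_i(\mu_i-1)\le2ds^2$. If $\mu_i\ge2$ then $\mu_i^{p'}\le2s^{p'-2}\mu_i(\mu_i-1)$. Since $s^{p'-1}\le q$, we get
$$
\sum_i\mu_i^{p'}\le sq+4ds^{p'}\le(1+4d)sq .
$$
By H\"older's inequality, every $x\in B_p^n$ satisfies
$$
\sum_{a\in S}|t_a(x)|\le q^{-1/p'}\|\mu\|_{p'}\le(1+4d)s^{1/p'}=s\tau ,
$$
which implies condition~2. Lemma~\ref{lem:few} gives $w_m(B_p^n)=\Omega(s^{(d-p)/p})$, and $s=\Theta(n^{(p-1)/2})$.
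\end{proof}

\begin{remark}[Set functions of higher degree]
Say that a set function $f$ has approximate degree $d$ if
$$
\Big|\sum_{I\subseteq[d+1]}(-1)^{|I|}f\Big(S_0\cup\bigcup_{i\in I}S_i\Big)\Big|\le1
$$
for all pairwise disjoint sets $S_0,\dots,S_{d+1}$. For $d=1$ this is 1-modularity. In the first part of Theorem~\ref{thm:lp} the certificate is supported on vertices of the cube, and the proof of Lemma~\ref{lem:few} applies equally with $k=2^{d+1}$ points. So for $d\ge3$ there are set functions of approximate degree $d$ at distance $\Omega((n/\log n)^{d/2-1})$ from every polynomial of degree at most $d$. In particular, the theorem of Kalton and Roberts does not extend to cubic set functions.
\end{remark}

\appendix

\section{Supplement to Section~\ref{sec:lower} (Expanders)}
\label{appx:expanders}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Let $\epsilon=1/L$ and $D=\lceil L^2\rceil$. Every left vertex chooses $D$ right endpoints, independently and uniformly. Fix a set of $k\le2s$ left vertices, and expose its $Dk$ edges one at a time. Each edge hits a previously hit vertex with conditional probability at most $Dk/q^2$. If the set fails to expand, this happens at least $j=\lceil\epsilon Dk\rceil\ge Lk$ times. The probability of that is at most
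$$
\binom{Dk}{j}\Big(\frac{Dk}{q^2}\Big)^j\le\Big(\frac{2eDs}{\epsilon q^2}\Big)^j\le q^{-Lk/4},
$$
where the last step holds for large $q$ because $2eDs/(\epsilon q^2)=O(q^{-1/2}\log^3q)$. There are at most $q^{(2d+1)k}$ sets of size $k$. Once $L/4\ge2d+2$, the total probability of failure is at most $\sum_{k\ge1}q^{-k}<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Order the left vertices so that $|z_1|\ge|z_2|\ge\cdots$. It suffices to consider $S=[s]$. Let $U$ be the set of neighbors of $S$. For every $w\in U$, call one edge from the first neighbor of $w$ to $w$ \emph{leading}. All leading edges start in $S$. Let $b_a$ be the number of edges from $a$ into $U$ that are not leading.

Give each edge leaving $a$ the weight $|z_a|$. Since $(Hz)_w=0$, the weight of the leading edge at $w$ is at most the total weight of the other edges at $w$. Summing over $U$ gives $\sum_{a\in S}(D-b_a)|z_a|\le\sum_ab_a|z_a|$, and hence
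\begin{equation}
D\sum_{a\in S}|z_a|\le2\sum_ab_a|z_a| .
\label{eq:leading}
\end{equation}

For $k\le s$, the number of leading edges that leave $[k]$ equals the number of neighbors of $[k]$. So $\sum_{a\le k}b_a\le\epsilon Dk$. If $B$ is a set of at most $s$ left vertices outside $S$, then $S\cup B$ has at most $D|S\cup B|-\sum_{a\in B}b_a$ neighbors. So $\sum_{a\in B}b_a\le2\epsilon Ds$. For $k>s$, the set $[k]\setminus S$ is covered by at most $k/s$ such sets $B$. It follows that $\sum_{a\le k}b_a\le3\epsilon Dk$ for every $k$.

As $|z_a|$ is nonincreasing, summation by parts gives $\sum_ab_a|z_a|\le3\epsilon D\|z\|_1$. Together with \eqref{eq:leading}, this proves the lemma.
\end{proof}

\end{document}
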